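\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Main theorem (informal)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\F}{\mathcal F}\newcommand{\U}{\mathcal U}\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}\newcommand{\ot}{\otimes}
\newcommand{\Holant}{\operatorname{Holant}}\newcommand{\Hol}{\operatorname{Holant}^{*}}
\newcommand{\End}{\operatorname{End}}\newcommand{\GL}{\operatorname{GL}}
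\newcommand{\tr}{\operatorname{tr}}\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\shP}{\#\mathrm{P}}\newcommand{\SAT}{\#3\mathrm{SAT}}
\title{The Optimal Base for Real Holant$^*$ on Every Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how the cost of $\Hol(\F)$ grows with the cutwidth of the input, for every finite set $\F$ of real algebraic signatures on a finite domain. The signatures may have any arities and need not be symmetric. There is a computable integer $c=c(\F)$ such that an instance with a layout of width $w$ can be evaluated in time $c^wn^{O(1)}$. If $c\ge2$, a fixed finite set of integer unaries makes the problem $\shP$-hard, and its optimal exponent is exactly $\log_2c$ times that of $\SAT$ parameterized by pathwidth. This identity is unconditional. Under the primal pathwidth SETH it says that the base $c$ cannot be lowered. The proof shows that the space on an edge has either a basis that gadgets can copy or a matrix algebra that passes unchanged through every vertex. For one symmetric ternary signature, $c$ is the largest dimension of an irreducible subspace for the even products of slices. On domain four this divides the hard side of Li's dichotomy into three levels, with bases $2$, $3$ and $4$.
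\end{abstract}

\section{Introduction}

Suppose that we count the proper edge colorings of a cubic graph with four colors by scanning its vertices in a fixed order. If at most $w$ edges ever join the scanned vertices to the rest, a table with $4^w$ entries is enough. The same method evaluates $\Hol(\F)$ on $d$ colors in time $d^wn^{O(1)}$, where each vertex carries a weight function from $\F$ or an arbitrary unary one. Sometimes the table is far too large. For the equality signature no table is needed. For an orthogonal sum of two signatures on planes, two tables of size $2^w$ suffice. What is the correct base for a given $\F$?

Dichotomy theorems tell us when the time is polynomial. Cai, Lu and Xia treated two colors \cite{CLX} and one symmetric ternary signature on three colors \cite{CLX3}. Cai and Ihm treated sets of symmetric signatures on three colors \cite{CI,CIcomplex}. Li \cite{Li4} classified a real symmetric ternary signature on four colors, as conjectured by Liu, Fan and Cai \cite{LFC}. That theorem has since been extended to all domains \cite{LM} and to all real symmetric families \cite{LiAll}. Zhou \cite{Zhou} and Liu \cite{Liu} proved a dichotomy for complex Holant on every finite domain. These results make no distinction among the hard problems (Table~\ref{tab:results}).

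Conditionally optimal bases are known for particular counting problems, including perfect matchings \cite{CM} and general factors \cite{MSS}. For the parameter treewidth, Focke, Marx and Rz\k{a}\.zewski found the base for counting list homomorphisms to any graph \cite{FMR}. In that setting a variable may occur many times, so its value can be copied, and the weights cannot cancel. A Holant problem has neither feature.

How might one shrink the space on an edge? Splitting the signatures into orthogonal summands is not enough. Appendix~\ref{app:examples} has an example in which a color consists of two bits. The second bit can be summed out, but only over a whole region of the instance at once. In another example each edge consists of two strands, which part at the next vertex and eventually close into loops. We prove that these two examples show all the further savings. Once unused dimensions, closed strands and hidden colors are removed, no edge is larger than a space on which gadgets realize every tensor.

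\subsection{Our Contribution}

We find the base for all real signature sets (Theorem~\ref{thm:main}).

\begin{informaltheorem}
Let $\F$ be a finite set of real algebraic signatures on any finite domain. Let $c$ be the largest dimension of a subspace on which every tensor is a limit of gadgets. Then $\Hol(\F)$ can be evaluated in time $c^wn^{O(1)}$. If $c\ge2$, it is $\shP$-hard with finitely many integer unaries, and width $w$ is as hard as $\SAT$ at pathwidth $w\log_2c$.
\end{informaltheorem}

The theorem also covers complex sets that are closed under conjugation or contain the ternary equality. We do not settle arbitrary complex sets. In the setting of \cite{Li4}, Theorem~\ref{thm:ternary} reads $c$ from the slice matrices, and $c=1$ gives the tractable signatures.

Several tools come from earlier work. Interpolation by words follows Li \cite{Li4}, who adapts an argument of Liu and Meng. Zhou \cite{Zhou} and Liu \cite{Liu} use Zariski closures of gadgets, interactions on two wires, shared matrix factors and small residue fields. In particular, Lemma~\ref{lem:flat} is close to Liu's analysis of recovery channels. Their structure theorems describe tractable sets. Theorem~\ref{thm:wire} holds for hard sets as well, and this is what permits an optimal algorithm.

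\begin{table}[ht]
\centering\small
\caption{Selected classifications. The third row does not assume free unaries.}\label{tab:results}
\begin{tabular}{llll}
\toprule
Work & Domain size & Signatures & Conclusion\\\midrule
Li \cite{Li4} & 4 & One real symmetric ternary & FP or $\shP$-hard\\
Li \cite{LiAll} & Any & Real symmetric sets & FP or $\shP$-hard\\
Zhou \cite{Zhou}, Liu \cite{Liu} & Any & Finite complex sets & FP or $\shP$-hard\\
\textbf{This work} & Any & Finite real sets & Also the optimal base\\\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries and the main theorem}

\paragraph{Counting problem.}
Fix a finite set $\F$ of signatures $f\colon[d]^k\to K$, where $K\subset\C$ is a number field. Let $\Delta\ge2$ bound their arities. An instance of $\Holant(\F)$ is a multigraph with a signature from $\F$ at each vertex, whose arguments are matched to the incident half-edges. Its value $Z$ is the sum, over all colorings of the edges by $[d]$, of the product of the vertex weights. In $\Hol(\F)$ the input may also contain arbitrary unaries over $K$. We write $n$ for the bit length of the input.

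A \emph{layout} is a linear order of the vertices. Its \emph{width} is the largest number of edges between an initial segment and its complement. The \emph{width exponent} of a problem is the infimum of all $s\ge0$ for which it has a deterministic algorithm with running time $2^{sw}n^{O(1)}$, given a layout of width $w$. Define $\sigma\le1$ in the same way for $\SAT$, given a path decomposition of width $w$ of the primal graph. The primal pathwidth SETH of Lampis \cite{Lampis} implies $\sigma=1$. We state our result in terms of $\sigma$, so it does not depend on this hypothesis or on \#ETH, a refutation of which has been announced \cite{ETH}.

\paragraph{Tensor notation.}
Put $V=\C^d$. Edges contract by the bilinear form $x^Ty$. Dividing the legs of a tensor into inputs and outputs makes it a linear map. A star denotes the Hermitian adjoint and $X^\vee$ denotes a dual space. To \emph{pin} a leg is to contract it with a vector. The \emph{support} of a tensor at a leg is the span of the vectors obtained by pinning all other legs. A tensor in $X_1\ot\cdots\ot X_k$ is \emph{concise} if its supports are $X_1,\ldots,X_k$.

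A \emph{gadget} is an instance over $\F$ and integer unaries with dangling edges. Bare edges are allowed. A tensor is \emph{realizable} if it lies in the Zariski closure of the rational multiples of gadget signatures of its arity. In each arity the realizable tensors form a closed cone defined over $K$. Every vector is realizable. Products, permutations of legs and contractions are polynomial maps, so they preserve realizability.

\begin{definition}
A subspace $W\subseteq V$ is \emph{free} if every tensor in $W^{\ot k}$ is realizable for every $k$. The \emph{base} $c(\F)\in\{1,\ldots,d\}$ is the largest dimension of a free subspace. The set $\F$ is \emph{self-conjugate} if $\bar f$ is realizable for each $f\in\F$.
\end{definition}

Real sets are self-conjugate. So is any set containing the ternary equality. Indeed, the entrywise powers of $f$ are then gadgets. If a polynomial vanishes on them, group its monomials by their value at $f$. By Vandermonde's determinant, the coefficients in each group of nonzero value sum to zero. Hence the polynomial vanishes at $\bar f$.

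\begin{theorem}[The optimal base]\label{thm:main}
Let $\F$ be a finite self-conjugate set of algebraic signatures on a finite domain, and put $c=c(\F)$.
\begin{enumerate}
\item Given a layout of width $w$, a deterministic algorithm evaluates $\Hol(\F)$ exactly in time $c^wn^{O(1)}$. For $c=1$ this is polynomial time.
\item If $c\ge2$, there is a finite set $\U$ of integer unaries for which $\Holant(\F\cup\U)$ is $\shP$-hard under polynomial-time Turing reductions. Both this problem and $\Hol(\F)$ have width exponent $\sigma\log_2c$.
\end{enumerate}
The integer $c$ can be computed from the tables of $\F$.
\end{theorem}

The algorithm and the degree of the polynomial factor depend on $\F$ and $K$. From now on $\F$ is self-conjugate, so conjugates and adjoints of realizable tensors are realizable.

\paragraph{Wires.}
We call the image of a realizable map \emph{definable}. A \emph{wire} is a nonzero definable subspace of $V$.

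\begin{lemma}\label{lem:powers}
If $P$ is realizable and positive semidefinite, then every real power $P^t$, taken to be zero on $\ker P$, is realizable. For every realizable map $M$ there is a realizable $M^-$ with $MM^-M=M$ and $M^-MM^-=M^-$.
\end{lemma}

\begin{proof}
As in \cite{Li4}, a polynomial evaluated at $P^t$ has the form $\sum_\mu a_\mu\mu^t$ with distinct $\mu>0$. If it vanishes at all positive integers $t$, all $a_\mu$ vanish. Now take $M^-=(M^*M)^{-1}M^*$.
\end{proof}

Thus a definable space $X$ is the image of a realizable idempotent $\pi$, and we identify $X^\vee$ with $\im\pi^T$. A map defined on $X$ is realizable if its composition with $\pi$ is. This does not depend on the choice of $\pi$. The invertible realizable operators on $X$ form an algebraic group $G(X)$. Its Lie algebra $\g(X)$ is closed under adjoints and contains $\log P$ for every positive definite $P\in G(X)$. For such a $P$ we call the Hermitian form $x^*Py$ \emph{admissible}. Everything above remains true for adjoints with respect to admissible forms.

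If $\cO\subseteq\End X$ is definable, so is the span $\cO^k$ of its $k$-fold products. If $I\in\cO$, then for large $k$ this span is the algebra generated by $\cO$. All our subalgebras of $\End X$ contain $I$.

\section{Structure of a wire}\label{sec:wire}

A \emph{labeling} of a wire $X$ is a decomposition $X=\bigoplus_aX_a$ whose projections $p_a$ span a definable algebra. A basis is \emph{definable} if its lines form a labeling. We will see that $\sum_ap_a\ot p_a$ is then realizable. Pinning and joining copies of it gives all equality tensors in that basis and its dual. Thus tensors on wires with definable bases are functions of the basis indices. Realizable functions are closed under pointwise products, summation and arbitrary unary weights.

Let $D$ index a definable basis. A \emph{kernel} is a realizable function on $D\times D$ with no zero value. Two elements of $D$ belong to the same \emph{class} if their rows are proportional in every kernel.

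A \emph{strand algebra} on $X$ is a definable noncommutative semisimple algebra $\cS\subseteq\End X$ all of whose proper definable semisimple subalgebras are central in $\cS$.

\begin{theorem}[Wire alternatives]\label{thm:wire}
Let $X$ be a wire.
\begin{enumerate}
\item $X$ has either a definable basis or a strand algebra, and not both. In the first case every wire contained in $X$ has a definable basis.
\item A definable basis has at most $c(\F)$ classes.
\item Distinct strand algebras on $X$ commute. An element of a strand algebra is realizable if it has rank at most one in each simple factor.
\item Let $\cS$ be a strand algebra on $X$, and let $T\colon X\to Y_1\ot\cdots\ot Y_k$ be a concise realizable tensor on wires. For exactly one $j$ there is a homomorphism $\theta\colon\cS\to\End Y_j$ with $TA=\theta(A)T$ for all $A\in\cS$. It is an isomorphism onto a strand algebra.
\end{enumerate}
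\end{theorem}

\subsection{Definable algebras}

A semisimple algebra $\cS\subseteq\End X$ gives a decomposition $X=\bigoplus_aS_a\ot N_a$. Here $\cS=\bigoplus_a\End S_a$, and its commutant is $\cS'=\bigoplus_a\End N_a$.

\begin{lemma}\label{lem:algebra}
Let $\cS$ be a definable semisimple algebra on a wire $X$, with central projections $p_a$.
\begin{enumerate}
\item Its commutant and center are definable. Its elements of rank at most one in each factor are realizable, as are all $\sum_at_ap_a$ and $\sum_ap_a\ot p_a$.
\item The spaces $S=\bigoplus_aS_a$ and $N=\bigoplus_aN_a$ can be identified with labeled wires so that the inclusion $J\colon X\to S\ot N$ is realizable.
\item The $p_a$ are orthogonal projections for some admissible form.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\tr(AB)$ on $\cS$ is realizable and nondegenerate. Its inverse $\Omega=\sum_ib_i\ot b^i$ is therefore realizable, where $b_i,b^i$ are dual bases. On two copies of $S_a\ot N_a$, the operator $\Omega$ exchanges the factors $S_a$ and divides by $\dim N_a$. It vanishes on pairs of different blocks. The map $A\mapsto\sum_ib_iAb^i$ sends $\End X$ onto $\cS'$ and $\cS$ onto the center. Pinning the second input and output of $\Omega$ by vectors that are products in each block gives every element of rank at most one in each factor. Applying these facts to the center gives $\sum_at_ap_a$ and, after rescaling its $\Omega$, also $\sum_ap_a\ot p_a$.

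Choose idempotents $e\in\cS$ and $e'\in\cS'$ of rank one in each factor, with images spanned by $s_a\in S_a$ and $n_a\in N_a$. Put $S=e'X$ and $N=eX$. Pinning the second input of $\Omega$ by $\sum_a(\dim N_a)s_a\ot n_a$ gives $J$.

Finally choose unit vectors $u_a\in p_aX$. The maps $g_k(x)=\sum_ap_ax\ot u_a^{\ot k}$ are realizable. Since $|u_a^*u_b|<1$ for $a\ne b$, the operators $g_k^*g_k$ converge to $\sum_ap_a^*p_a$. This operator defines the required form.
\end{proof}

\subsection{Interactions between two wires}

For a labeled wire write $X^{[k]}=\bigoplus_aX_a^{\ot k}$. This space is definable. In an expression $B\oplus I$ or $B\oplus0$, the operator $B$ acts on the block $a=1$.

\begin{lemma}\label{lem:interaction}
Let $L=\bigoplus_aL_a\in\g(X^{[2]})$ be block diagonal. Let $u\in X_1$ be nonzero, let $v\in X_1^\vee$ satisfy $v(u)=0$, and put $A=(I\ot v)L_1(I\ot u)$. For every $k$ and every $B\in\C[A]^{\ot k}$, the operator $B\oplus0$ lies in $\g(X^{[k]})$ and $B\oplus I$ is realizable.
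\end{lemma}

\begin{proof}
On $X^{[k+1]}$ apply $\exp(\varepsilon t_iL)$ to positions $i$ and $k+1$, for $i=1,\ldots,k$ in turn. Choose $u_a\in X_a$ and $v_a\in X_a^\vee$ with $v_a(u_a)=1$ and $u_1=u$. Pin the last input by $\sum_au_a$ and the last output by $\varepsilon^{-1}v+\sum_av_a$. As $\varepsilon\to0$, the result tends to $(I+C)\oplus I$, where $C=\sum_it_iA^{(i)}$ and $A^{(i)}$ acts at position $i$.

The logarithmic derivative of $s\mapsto I+sC$ is $C(I+sC)^{-1}$. Its Taylor coefficients put $C^j\oplus0$ in the Lie algebra for all $j\ge1$. Rescaling the first block gives the case $j=0$. Extracting coefficients in the $t_i$ gives every $A^{j_1}\ot\cdots\ot A^{j_k}$. This proves the first assertion. The exponentials are dense in the algebra $\C[A]^{\ot k}$, which proves the second.
\end{proof}

\begin{corollary}\label{cor:refine}
Suppose that the labeling is orthogonal and that $\bigoplus_aH_a$ is realizable and positive definite on $X^{[2]}$. If some $H_a$ is not a tensor product of two operators, then the labeling has a proper refinement.
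\end{corollary}

\begin{proof}
Say $a=1$, and let $L$ be the logarithm. Then $L_1$ is not of the form $B\ot I+I\ot B'$. The matrices $uv$ with $v(u)=0$ span the traceless matrices, so some $A$ in Lemma~\ref{lem:interaction} is nonscalar. If $A$ has two distinct eigenvalues, then $\C[A]$ contains an idempotent $q\ne0,I$. The operator $(q\ot q+(I-q)\ot(I-q))\oplus I$ is realizable. Its support in $\End X$ is the algebra of a finer labeling.

Otherwise $\C[A]$ contains a nonzero nilpotent $Q$. Replace $L$ by $(Q\ot Q+Q^*\ot Q^*)\oplus0$. A generic point of the irreducible quadric $v(u)=0$ gives $A=\alpha Q+\beta Q^*$ with $\alpha\beta\ne0$. Now $\tr A=0$ and $\tr A^2=2\alpha\beta\tr QQ^*\ne0$, so the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wire}(2)]
Use an admissible form in which the basis is orthonormal. Let $a,b$ lie in different classes, and let $M$ be a kernel whose rows $a,b$ are independent. For a generic positive diagonal matrix $t$, the function $H(x,y)=|(MtM^*)_{xy}|^2$ is a positive kernel. The Cauchy--Schwarz inequality gives $H(a,b)H(b,a)<H(a,a)H(b,b)$.

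View $H$ as a diagonal operator on $X\ot X$ and use the labeling with one block. Let $L=\log H$, let $u$ be the all-ones vector, and let $v(x)=x_a-x_b$. The matrix $A$ of Lemma~\ref{lem:interaction} is diagonal, and the inequality gives $A_{aa}\ne A_{bb}$. Now $A$ is bilinear in the diagonal element $L\in\g(X\ot X)$ and the functional $v$ annihilating $u$. A generic choice therefore separates all pairs from different classes at once. Applying $\C[A]^{\ot k}$ to $u^{\ot k}$ shows that $\C[A]u$ is free. Its dimension is at least the number of classes.
\end{proof}

\subsection{Transport of strands}

Fix a strand algebra $\cS$ and the wire $S=\bigoplus_aS_a$ from Lemma~\ref{lem:algebra}, with orthogonal blocks. Restriction to $S$ is a realizable isomorphism from $\cS$ to the block diagonal operators on $S$. We identify the two algebras. A definable subalgebra closed under adjoints is semisimple, so it is central or equal to $\cS$.

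The \emph{Kraus space} of a completely positive map $\Psi(\rho)=\sum_iK_i\rho K_i^*$ is the span of the $K_i$. It is the image of a map obtained by regrouping the legs of $\Psi$. Hence it is definable when $\Psi$ is realizable. It is closed under adjoints when $\Psi$ is self-adjoint for the trace inner product.

\begin{lemma}[All or nothing]\label{lem:flat}
Let $\Psi=\bigoplus_a\Psi_a$ be realizable, where each $\Psi_a$ is a self-adjoint completely positive map on $\End S_a$ with $I$ in its Kraus space. Then either every $\Psi_a$ is a multiple of the identity map, or every $\Psi_a$ has rank one.
\end{lemma}

\begin{proof}
If the Kraus space of $\Psi$ generates a central algebra, the first alternative holds. Otherwise it generates $\cS$. For large $m$, the map $\Psi_a^m$ then sends all nonzero positive semidefinite matrices to positive definite ones. By the Perron--Frobenius theorem for positive maps \cite{EH}, $\Psi_a$ has a simple positive eigenvalue that exceeds all others in modulus, with a positive definite eigenvector.

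Take an orthonormal basis of Hermitian eigenvectors $B_i$ of $\Psi_a$, with eigenvalues $\lambda_i$. Regrouping the legs of $\Psi^m$ gives the operator on $S^{[2]}$ with blocks
\[
H_a=\sum_i\lambda_i^mB_i\ot B_i.
\]
These are positive definite for large $m$. If some $\Psi_a$ has rank at least two, then $H_a$ is not a product. Corollary~\ref{cor:refine} gives a definable commutative semisimple subalgebra of $\cS$ that is not central, a contradiction.
\end{proof}

Let $R\colon S\to Y_0\ot\cdots\ot Y_k$ be a realizable map on wires whose restrictions $R_a$ to the $S_a$ are injective. The admissible form given by $\sum_ap_aR^*Rp_a$ makes each $R_a$ an isometry. Call a set of output legs \emph{blind} if $R_a^*bR_a$ is a multiple of $R_a^*R_a$ for every $a$ and every operator $b$ on those legs. This is the condition of Knill and Laflamme \cite{KL} on each block.

\begin{lemma}\label{lem:oneleg}
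For some $j$, the output legs other than $j$ form a blind set.
\end{lemma}

\begin{proof}
First divide the outputs into two sets $B,B'$, and put $\Lambda_a(\rho)=\tr_{B'}R_a\rho R_a^*$. The map $\Lambda_a^*\Lambda_a$ has image $R_a^*(\End B)R_a$ and Kraus space $R_a^*(\End B')R_a$. The direct sum of these maps is realizable, because $\sum_ap_a\ot p_a$ lets us require equal labels. By Lemma~\ref{lem:flat}, $B$ or $B'$ is blind.

We use induction on $k$, the case $k=0$ being trivial. If $j=k$ fails, then leg $k$ is blind. Pin it by $y^*$. For $y$ in a dense open set, the result is still injective on each $S_a$. Induction gives $j<k$ such that $R_a^*(b\ot yy^*)R_a$ is scalar for all $a$ and all operators $b$ on the legs other than $j,k$. For fixed $j$ these are real polynomial conditions on $y$. There are finitely many $j$, so one of them works for every $y$. The matrices $yy^*$ span $\End Y_k$, which proves the lemma.
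\end{proof}

\begin{lemma}\label{lem:labels}
For this $j$, the support of $R$ at leg $j$ has a decomposition $\bigoplus_aS_a\ot E_a$ in which $R_as=s\ot\omega_a$. Here $\omega_a$ is a fixed tensor on $E_a$ and the other output legs.
\end{lemma}

\begin{proof}
Pin the other outputs by the vectors of an orthonormal basis to obtain maps $K_{a,i}\colon S_a\to Y_j$. Let $E_a$ be their span. By blindness every $K_{a,i'}^*K_{a,i}$ is scalar. These scalars give an inner product on $E_a$ for which evaluation $S_a\ot E_a\to Y_j$ is an isometry. It remains to show that the images for different $a$ are orthogonal.

Let $\Phi$ be the realizable map on $\cS$ with blocks $\Phi_{ba}=\Lambda_b^*\Lambda_a$, where $B=\{j\}$. Its Kraus space $\cO\subseteq\End S$ is spanned by all $K_{b,i'}^*K_{a,i}$ and contains every $p_a$. Choose $m$ so that $\cK=\cO^m$ is an algebra. Let $D_t$ multiply block $b$ by $t_b>0$, and let $\Psi$ consist of the diagonal blocks of $\Phi(D_t\Phi)^{m-1}$. Then $\Psi_b$ is self-adjoint with Kraus space $p_b\cK p_b$.

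Fix $a$ with $\dim S_a\ge2$. Put $t_a=1$ and let the other weights tend to zero. Then $\Psi_a$ tends to $\Phi_{aa}^m$, a positive multiple of the identity map. So $\Psi_a$ has rank above one for some positive weights. Lemma~\ref{lem:flat} gives $p_b\cK p_b=\C p_b$ for every $b$.

Thus $p_a$ is a minimal projection of the semisimple algebra $\cK$ and has rank at least two. The commutant $\cK'$ is therefore noncommutative. It is a definable semisimple subalgebra of $\cS$, so $\cK'=\cS$. It follows that $\cK$ is spanned by the $p_b$, and $K_{b,i'}^*K_{b',i}=0$ for $b\ne b'$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:wire}]
For (4), compose $T$ with the realizable projection of $S\ot N$ onto $\bigoplus_aS_a\ot N_a$, and regard $Y_0=N^\vee$ as an output. Apply the last two lemmas to the resulting map $R$. Suppose $j=0$, and take $0\ne s\in S_a$ with $\dim S_a\ge2$. Then $s\ot E_a$ is a proper subspace of $N_a^\vee$. A nonzero $z\in N_a$ annihilating it gives $T(s\ot z)=0$, contrary to conciseness. Hence $j\ge1$, and we let $\theta(A)$ act on the factors $S_a$ of $Y_j$.

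Write $T$ as a surjection $\widehat T$ from all other legs onto $Y_j$. Then $\theta(A)=\widehat T(A\ot I)\widehat T^-$. So $\theta$ and its inverse on $\theta(\cS)$ are realizable, and $\theta(\cS)$ is a strand algebra. If two different legs worked, we would have $TAB=TBA$ for all $A,B\in\cS$. This is impossible because $T$ is injective.

For (3), let $\mathcal T$ be another strand algebra and apply (4) to $J\colon X\to S\ot N$. If $\mathcal T$ passes to $N$, it commutes with $\cS$. If it passes to $S$, it commutes with $\cS'$. Then $\mathcal T\subseteq\cS$, and equality follows from the definition. The second assertion of (3) is in Lemma~\ref{lem:algebra}.

For (1), let $X$ have a definable basis. The copying map $X\to X\ot X$ is injective and symmetric in its outputs. Restrict it to any wire $X_0\subseteq X$, and restrict its outputs to their supports. The uniqueness in (4) shows that $X_0$ has no strand algebra.

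Conversely, suppose that a wire has no definable basis. Let $\mathcal Z$ be the algebra of a labeling with no proper refinement. Then $\mathcal Z'\ne\mathcal Z$. Choose a minimal definable semisimple subalgebra $\cS\subseteq\mathcal Z'$ that is not contained in $\mathcal Z$. If $\cS$ were commutative, $\mathcal Z\cS$ would refine the labeling. Its proper definable semisimple subalgebras lie in $\mathcal Z$ and are central. Thus $\cS$ is a strand algebra.
\end{proof}

\section{Evaluation}\label{sec:evaluation}

The algorithm reduces the number of colors without making the graph wider.

\begin{proposition}\label{prop:compress}
$\Hol(\F)$ reduces in deterministic polynomial time to evaluating instances with at most $c(\F)$ colors per edge and weights in fields $\mathbb F_{p^m}$, where $p=n^{O(1)}$ and $m$ is constant. Their graphs arise from the input by deleting edges and splitting vertices.
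\end{proposition}

Keeping the parts of each vertex consecutive gives these graphs layouts of width at most $w+\Delta$.

\subsection{Exact arithmetic}

Repeated linear algebra over $K$ could produce long numbers and large extensions, so we work modulo primes. Write $K=\mathbb Q(\alpha)$ with $\alpha$ integral, and clear the denominators at each vertex. The coordinates of $Z\in\mathbb Z[\alpha]$ have polynomial bit length. By the Chinese remainder theorem, it is enough to find the images of $Z$ under all maps $\mathbb Z[\alpha]\to\Fp$ for polynomially many primes $p=n^{O(1)}$. We may omit any fixed finite set of primes.

Fix equations over $\mathbb Z[\alpha]$ for the realizable tensors up to a sufficiently large constant arity. Use the same equations to define realizability over $\Fp$. A wire or a definable algebra is specified by a realizable idempotent. The following facts involve no conjugation and are finitely many first-order sentences about the field: closure under the gadget operations in bounded arity, the existence of $M^-$, and Theorem~\ref{thm:wire} for $k\le\Delta$. By the Lefschetz principle \cite{Marker}, they hold over $\Fp$ for all large $p$. The algorithm uses no other facts about realizability.

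We will need idempotents, strand algebras and definable bases. Each is a solution of a fixed first-order formula with parameters in the current finite field. Quantifier elimination makes the formula easy to test. It also shows that a solution, if there is one, exists in an extension of bounded degree. Indeed, when the coordinates are chosen one at a time, the allowed values are either roots of a nonzero polynomial of bounded degree or all but boundedly many elements. Exhaustive search therefore takes polynomial time.

A finite field has one extension of each degree, so a single bounded extension serves all edges at once. There will be only $O(d^2)$ rounds of such choices along any branch of the recursion. Thus one field $\mathbb F_{p^m}$ with constant $m$ contains all the numbers we use.

\subsection{Removing unused dimensions and strands}

In a \emph{network}, each edge has a realizable idempotent $\pi$. Its half-edges $h,\bar h$ carry the dual wires $X_h=\im\pi$ and $X_{\bar h}=\im\pi^T$. Each vertex $v$ carries a realizable tensor $T_v\in\bigotimes_{h\text{ at }v}X_h$. The input is a network with $\pi=I$. We contract its loops at the start, and no step creates new ones.

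\begin{lemma}[Trimming]\label{lem:trim}
In polynomial time we can either find that a network has value zero, or pass to subwires on which all vertex tensors are concise and the value is unchanged.
\end{lemma}

\begin{proof}
We maintain definable subspaces $W_h\subseteq X_h$, initially equal to $X_h$. Let $W_h'$ be spanned by the results of pinning each other leg $g$ of the vertex of $h$ with a vector in $W_{\bar g}$. Our invariant is $W_h'\subseteq W_h$. It implies that $T_v$, as a multilinear form on the spaces $W_{\bar h}$, descends to the quotients
\[
Q_{\bar h}=W_{\bar h}/(W_{\bar h}\cap W_h^\perp),
\]
where $\perp$ refers to the edge pairing. Since $Q_h$ and $Q_{\bar h}$ are dual, these tensors can be contracted. The image of $W_h'$ in $Q_h$ is the support of the quotient tensor at $h$. Replacing $W_h$ by $W_h'$ restricts the edge to this support, so it preserves the value. It also preserves the invariant and definability. After at most $2d$ replacements per edge, all quotient tensors are concise. If some $Q_h$ is zero, so is the value.

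Otherwise let $P,P'$ be realizable idempotents onto $W_h,W_{\bar h}$. Put $M=P'^TP$ and $\pi=PM^-P'^T$. Then $\pi^2=\pi$, $\im\pi\subseteq W_h$ and $\im\pi^T\subseteq W_{\bar h}$. Also $y^T\pi x=y^Tx$ for $x\in W_h$ and $y\in W_{\bar h}$. Find any realizable $\pi$ with these properties by search. Then $\im\pi$ and $\im\pi^T$ map isomorphically onto $Q_h$ and $Q_{\bar h}$. Applying these idempotents to all legs gives the required network.
\end{proof}

\begin{lemma}[Closed strands]\label{lem:strands}
In polynomial time we can either find that a network has value zero, or turn it into a concise network of the same value on subwires with definable bases.
\end{lemma}

\begin{proof}
First trim the network. A wire has at most $d^2$ strand algebras, since each one enlarges the algebra generated by the others, with which it commutes. Consider the pairs consisting of a half-edge and a strand algebra on its wire. Transposition matches these pairs across edges. Theorem~\ref{thm:wire}(4) matches them across vertices. They therefore form disjoint cycles.

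Orient one cycle, with algebras $\cS_0,\ldots,\cS_{\ell-1}$ on its successive edges. Transport around it gives an automorphism $\theta$ of $\cS_0$. Let $\tau(A)$ be the value of the network with $A\in\cS_0$ inserted on the first edge. Insert $AB$ and move $A$ around the cycle. If it meets $B$ on the way, it then lies in a different strand algebra and commutes with $B$. Hence
\[
\tau(AB)=\tau(B\theta(A)).
\]
Taking $A$ to be a central idempotent shows that $\tau$ vanishes on each simple factor moved by $\theta$. On a fixed factor write $\theta(A)=\mu A\mu^{-1}$. The functional $B\mapsto\tau(B\mu^{-1})$ vanishes on commutators, so $\tau(B)$ is a multiple of $\tr(B\mu)$ there.

Choose $\Pi\in\cS_0$ to be zero on the moved factors, and of rank at most one with $\tr(\Pi\mu)=\tr\mu$ on each fixed factor. Then $\tau(\Pi)=\tau(I)$. The operator $\Pi$ is realizable, and it is singular because $\cS_0$ is noncommutative. Insert such an operator for every cycle. The argument is unaffected by earlier insertions, since they belong to other strand algebras. Absorb each $\Pi$ into the preceding vertex and trim again.

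Let $\Pi_i\in\cS_i$ be the singular operator obtained by transporting $\Pi$. Let $W_i$ be the final subspace in Lemma~\ref{lem:trim} at the first half-edge of edge $i$. We have $W_0\subseteq\im\Pi$. Transport and commutation give $W_i\subseteq\im\Pi_i$ by induction on $i<\ell$. Thus every wire that had a strand algebra loses dimension. The other wires acquire none, by Theorem~\ref{thm:wire}(1). At most $d$ rounds suffice.
\end{proof}

\subsection{Summing inside classes}

Once every wire has a definable basis, the vertex tensors are functions. A tensor is \emph{indecomposable} if it is nonzero and does not factor across a partition of its legs into two nonempty sets. The factors of a nonzero realizable tensor are realizable by pinning.

A \emph{generic slice} between two legs is the matrix obtained by pinning the remaining legs with generic vectors. Its nonzero positions are the pairs that extend to a nonzero entry of the tensor. For a concise tensor it has no zero row or column. For an indecomposable tensor it has rank at least two (compare \cite{PR}). Indeed, otherwise the multilinear form factors over the field of rational functions in the pins. It then factors as a polynomial by Gauss's lemma, and the factors involve disjoint sets of legs.

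Write $R\circ R'$ for $RtR'$ with a generic diagonal matrix $t$. This operation preserves realizability. An entry $(x,z)$ is nonzero exactly when $R_{xy}R'_{yz}\ne0$ for some $y$. By the Cauchy--Binet formula, the same rule holds for $2\times2$ minors, with pairs in place of indices. Generic choices occur only in the proofs.

\begin{lemma}\label{lem:classes}
Let $R$ be a realizable function on $D\times D'$ with no zero row or column. Suppose that the rows in a class $M$ have rank at least two. Then there is a class $M'$ of $D'$ such that, whenever $R_{xy}\ne0$, we have $x\in M$ if and only if $y\in M'$.
\end{lemma}

\begin{proof}
Let $a,b\in M$, and let $y,y'$ lie in different classes. Take a kernel $H$ with independent rows $y,y'$. If the minor of $R$ on $\{a,b\}\times\{y,y'\}$ were nonzero, then $Q=R\circ H$ would have no zero entry and independent rows $a,b$. The same would hold for the kernel $Q\circ Q^T$, which is impossible.

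So within the rows $M$, columns from different classes are dependent. If the nonzero columns met two classes, the rank would be one. They therefore lie in a single class $M'$. The columns $M'$ have rank at least two, and the same argument for $R^T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
We evaluate a network by recursion on its largest wire dimension. Apply Lemma~\ref{lem:strands}, choose definable bases, and split each vertex into indecomposable factors. Treat the connected components separately. A one-dimensional leg always splits off, so an edge of dimension one forms a component by itself. Evaluate such components and isolated vertices directly. In any other component, all vertices have at least two legs. Lemma~\ref{lem:classes}, applied to generic slices, shows that either every edge has one class or every edge has at least two.

\emph{One class.} Fix an edge $e_0$. For another edge $e$, combine the generic slices along a shortest path from $e_0$ to $e$ using $\circ$. The result $R$ has no zero row or column. It has rank at least two, since two equivalence relations on a set, each with more than one class, both separate some pair. If a row of $R$ had no zero, then $R^T\circ R$ would be a kernel of rank at least two on $e$. Thus each color of $e_0$ excludes a color of $e$, which we find by following nonzero entries along the path. Sum over the colors of $e_0$ and delete the excluded colors. Coordinate projections are realizable, so we obtain at most $d$ networks in which every wire is smaller.

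\emph{At least two classes.} Let $T$ be a vertex function and $M$ a class at its leg $h$. Let $T_M$ agree with $T$ when $x_h\in M$ and vanish otherwise. Call the indecomposable factor of $T_M$ containing $h$ the \emph{piece} of $(h,M)$. If $g$ is another leg of this piece, the generic slice of $T$ between $h$ and $g$ has rank at least two on the rows $M$. Lemma~\ref{lem:classes} gives a class $M'$ at $g$ with $T_M=T_{M'}$. Hence $(g,M')$ has the same piece, and the pieces partition the pairs $(h,M)$. Fix a scaling of each piece.

If the restriction of $T$ to a product of classes $M_1\times\cdots\times M_k$ is nonzero, the pieces of these classes partition the legs, and each is a factor of the restriction. The restriction is therefore a scalar $\widetilde T(M_1,\ldots,M_k)$ times their product. Set $\widetilde T=0$ on the other tuples.

Form a network with one vertex per piece and one edge per pair $(e,M)$, whose wire is spanned by $M$. An assignment $\kappa$ of classes to edges with $\prod_v\widetilde T_v(\kappa)\ne0$ selects a union of its connected components. Consequently
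\begin{equation}\label{eq:outer}
Z=\sum_\kappa\ \prod_v\widetilde T_v(\kappa)\prod_{C\text{ selected by }\kappa}Z(C).
\end{equation}
A component containing two classes of one edge is never selected. Every other component arises by deleting edges and splitting vertices, and has smaller wires. Compute its value recursively and attach it as a weight to one of its pairs $(e,M)$. Then \eqref{eq:outer} is an instance whose colors are the classes. There are at most $c(\F)$ per edge by Theorem~\ref{thm:wire}(2).

The recursion has depth at most $d$, and each call makes $O(n)$ further calls. The total time is polynomial.
\end{proof}

\subsection{The base from slice matrices}

Let $f$ be a real symmetric ternary signature, and let $A_x$ be the matrix obtained by pinning one leg with $x$. The \emph{even slice algebra} $\E$ is the complex algebra generated by $I$ and all $A_xA_y$. Li \cite{LiAll} showed that its elements can be interpolated on the support of $f$. We include a short proof that they are realizable.

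\begin{theorem}\label{thm:ternary}
On every domain, $c(\{f\})$ is the largest dimension of an irreducible $\E$-invariant subspace of $\C^d$.
\end{theorem}

\begin{proof}
For $f=0$ both numbers are one. Otherwise let $X$ be the support, and regard $f$ as a map $X\to X\ot X$. Put $P=f^*f=\sum_iA_{e_i}^2$ and $K_i=A_{e_i}P^{-1/2}$. The isometry $T=fP^{-1/2}$ is symmetric in its outputs. Let $\cO$ be the span of the $K_i^*K_j$ and let $\cK$ be the algebra it generates.

For $B\in\cK'$, the rule $\theta(B)K_ix=K_iBx$ defines a homomorphism that preserves adjoints. By symmetry, $TB=(\theta(B)\ot I)T=(I\ot\theta(B))T$. Hence $\cK'$ is commutative, and $\cK=\bigoplus_a\End X_a$ for an orthogonal decomposition of $X$. The projections $\theta(p_a)$ act in the same way on all three legs of $f$. Thus $f=\sum_af_a$ with $f_a\in Y_a^{\ot3}$, where the $Y_a=\theta(p_a)X$ are orthogonal. It follows that $P$ preserves each $\bar Y_a$ and that $X_a=\bar Y_a$. So $P\in\cK$, and $\cK$ is the restriction of $\E$ to $X$. In particular, conjugation permutes the $X_a$. Put $r=\max_a\dim X_a$.

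The symmetry of $T$ rules out a strand algebra, so $X$ has a definable basis. The Lie algebra $\g(X)$ contains its diagonal matrices. It is therefore spanned by matrix units and closed under multiplication. Its invertible elements form the identity component of $G(X)$, so all its elements are realizable.

Let $\Lambda(\rho)=\sum_iK_i\rho K_i^*$ and $\Psi=\Lambda^*\Lambda$. The Kraus space of $\Psi$ is $\cO$, and so is the image of every positive power of $\Psi$. For large $m$ and generic $u$, the matrix $\Psi^m(uu^*)$ has image $\cK u=X$ and is positive definite. The invertible members of the irreducible family $\Psi^m(uv^T)$ thus lie in the identity component. They span $\cO$, so $\cK\subseteq\g(X)$. Each $X_a$ is now a wire on which all matrices are realizable. It has a definable basis, whose classes must be singletons. Theorem~\ref{thm:wire}(2) gives $c\ge r$.

An edge pairs $Y_a$ only with $\bar Y_a$. In a connected gadget, the choice of $f_a$ at one ternary vertex determines the choice at all others. Hence gadgets with $k$ dangling edges lie in a finite union of varieties of dimension $O(kr^k)$. This gives $c^k=O(kr^k)$, and so $c\le r$.
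\end{proof}

The orbits of conjugation on the $X_a$ give the real indecomposable orthogonal summands of $f$. A summand consists of two conjugate blocks exactly when it has an orthogonal complex structure anticommuting with all slices. Indeed, $i(p_a-\bar p_a)$ is such a structure, and any such structure commutes with $\E$. A summand of dimension $m$ contributes $m/2$ in this case and $m$ otherwise. On domain four we obtain the following list.
\begin{center}\small
\begin{tabular}{cl}\toprule
Base & Form of $f$\\\midrule
4 & Indecomposable, with no such complex structure\\
3 & Has an indecomposable summand of dimension three\\
2 & Indecomposable with such a structure, or has an indecomposable plane without one\\
1 & A sum of lines and harmonic planes (the three families of \cite{LFC})\\\bottomrule
\end{tabular}
\end{center}

\section{Hardness}

A free subspace supplies every tensor as a limit. To use these tensors in a reduction, we must reach them by interpolation from finitely many unaries.

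\subsection{Interpolation at bounded width}

The \emph{available} tensors form the smallest set that contains $\F$ and the integer unaries and is closed under three operations. We may multiply by an algebraic scalar. We may form a gadget from available tensors. Finally, we may take an algebraic point in the Zariski closure of the semigroup generated by finitely many available square matrices. Available tensors are realizable.

\begin{lemma}\label{lem:words}
For every finite set $\mathcal H$ of available tensors there is a finite set $\U$ of integer unaries such that $\Holant(\mathcal H)$ reduces to $\Holant(\F\cup\U)$ in polynomial time. The reduction increases the width by at most an additive constant.
\end{lemma}

\begin{proof}
Undo the finitely many operations one at a time. Scalars and fixed gadgets cause no difficulty. Suppose that a point $B$ of a semigroup closure occurs $m$ times. If all occurrences are replaced by a matrix $M$, the value is linear in the vector $v_m(M)$ of monomials of degree $m$. This vector has polynomial length, and right multiplication by a generator acts linearly on it.

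Begin with the generators, and keep extending retained words by one letter, retaining a word when its vector enlarges the span. We obtain polynomially many words of polynomial length whose vectors span those of all words. This span contains $v_m(B)$. Solving a linear system over a fixed number field expresses the desired value through the values at these words. Lay out each word consecutively at the vertex it replaces. The width grows by a constant.
\end{proof}

\begin{lemma}\label{lem:group}
If $X$ is the image of an available idempotent $e$, then every algebraic point in the closure of $G(X)$ in $\End X$ is available.
\end{lemma}

\begin{proof}
The operators $ege$, with $g$ a rational multiple of a gadget, are dense among the realizable operators on $X$. The invertible ones are dense in $G(X)$ and have entries in one number field. Choose finitely many of them so that the closure of the group they generate has the largest possible dimension. Its identity component $H$ does not change when we add finitely many more. Thus $H$ is normal in $G(X)$, and all these operators generate a locally finite subgroup of the linear group $G(X)/H$. Finite matrix groups of a given size over a given number field have bounded order \cite{Serre}. So this subgroup is finite, and finitely many of the operators generate a dense subgroup of $G(X)$. The semigroup they generate has the same closure, since a closed subsemigroup of an algebraic group is a group.
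\end{proof}

\begin{proposition}\label{prop:universal}
There is a wire $X$ of dimension $c(\F)$, given by an available idempotent, such that all algebraic tensors with at most three legs in $X$ or $X^\vee$ are available.
\end{proposition}

\begin{proof}
Let $W$ be free of dimension $c=c(\F)$, with orthonormal basis $w_i$. The space $\bar W$ is free as well. Contracting legs with $\sum_i\bar w_i\ot\bar w_i$ shows that all tensors on $W$ and $W^\vee$ are realizable. This includes the orthogonal projection $q$ onto $W$.

Say that a matrix $x$ \emph{carries} $W$ if $q=\alpha x\beta$ for some realizable $\alpha,\beta$. The identity carries $W$. Choose an available idempotent $e$ of least rank that does so, write $q=\alpha e\beta$, and put $X=eV$. The realizable operators $x$ on $X$ for which $q\alpha x\beta q$ is invertible on $W$ form a relatively open set $O$. All of them carry $W$. One of them is $x_0=e\beta q\alpha e$, of rank $c$.

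Suppose $\dim X>c$. We claim that $O$ contains an available operator $x$ that is singular on $X$. If $x_0$ lies in the closure of $G(X)$, use Lemma~\ref{lem:group} and the density of algebraic points among the singular elements of that closure. If not, the part of $O$ outside the closure is nonempty and open. It contains an operator $ege$ as in that lemma, which must be singular.

The condition $\rk(xy)^2\ge\rk x$ is open in $y$ and holds at $y=x^*$. So it holds for some gadget $y$. Then $xy$ is invertible on its image $\im x$. The projection $e'$ onto this image along $\ker xy$ lies in the closure of the powers of $xy$, and is available. Since $e'x=x$, it carries $W$. This contradicts the choice of $e$.

Hence $e\beta q$ is a realizable isomorphism from $W$ to $X$, and $G(X^{\ot3})=\GL(X^{\ot3})$. By Lemma~\ref{lem:group}, every algebraic operator on $X^{\ot3}$ is available. Pinning the unwanted legs finishes the proof.
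\end{proof}

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:compress} and the usual table algorithm.

Suppose $c\ge2$. Let $\mathcal H$ be the finite set of all $\{0,1\}$-valued functions of arity at most three on $[c]$. Orient the edges of an instance over $\mathcal H$ and use an algebraic basis of $X$ and its dual. Proposition~\ref{prop:universal} and Lemma~\ref{lem:words} reduce $\Holant(\mathcal H)$ to $\Holant(\F\cup\U)$ for one finite $\U$, with an additive constant in the width. Every $\{0,1\}$-valued function on $[c]$ is a gadget over $\mathcal H$, since it has a circuit of binary operations and copying.

We compare these problems with $\SAT$ by grouping variables, as in \cite{LMS}. Given a formula with a path decomposition of width $k$, store the variables of the current bag in $k+1$ Boolean registers. Unused registers hold zero. Fix $s$ and encode each group of $s$ registers by $t=\lceil s/\log_2c\rceil$ edges. Introducing a variable, checking a clause and forgetting a variable are $\{0,1\}$-valued matrices on at most three groups. Their product counts the satisfying assignments and has a layout of width $(t/s)k+O(1)$. This proves $\shP$-hardness. Letting $s$ grow shows that the width exponent of $\Holant(\F\cup\U)$ is at least $\sigma\log_2c$.

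Conversely, consider an instance from Proposition~\ref{prop:compress}. Lift its weights to polynomials of degree less than $m$ with coefficients in $\{0,\ldots,p-1\}$. The lifted value is a polynomial of degree $O(n)$. By interpolation at small nonnegative integers, we may assume that all weights are nonnegative integers of size $n^{O(1)}$. Store the colors of the edges crossing the current cut in $w+O(1)$ registers. Fix $t$ and encode each group of $t$ registers by $s=\lceil t\log_2c\rceil$ bits.

At each vertex introduce new bits for the groups that change, and $O(\log n)$ bits for a nonnegative integer that must be smaller than the vertex weight. The update is a constraint on $O(\log n)$ bits, so it has a CNF of polynomial size. Variables equal to the partial disjunctions of each clause turn it into a 3-CNF without changing the count, at a constant cost in pathwidth. The formula has pathwidth $(s/t)w+O(\log n)$, and its number of solutions is the value of the instance. Letting $t$ grow shows that the width exponent of $\Hol(\F)$ is at most $\sigma\log_2c$. This proves (2).

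To compute $c$, we run two searches. For a finite algebraic signature set, one can decide whether a homogeneous polynomial vanishes on all gadgets of a given arity \cite[Theorem~2.3]{Zhou}. For a polynomial of degree $m$, unaries in $\{0,\ldots,m\}^d$ suffice in place of all integer unaries. So we can enumerate the homogeneous equations over $K$ of the realizable tensors. For each finite list, quantifier elimination finds the largest dimension of a subspace whose tensor powers satisfy the list. These upper bounds reach $c$, since Grassmannians are Noetherian.

The Zariski closure of a finitely generated semigroup of algebraic matrices is computable \cite{HOPW}. We can therefore enumerate the available tensors. Search for an available idempotent $e$ and finitely many available matrices whose semigroup closure contains $\End((eV)^{\ot3})$. Every tensor is a gadget of tensors with at most three legs, so this certifies $c\ge\rk e$. The proofs of Lemma~\ref{lem:group} and Proposition~\ref{prop:universal} show that these lower bounds also reach $c$.
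\end{proof}

Adjoints enter the structure theorem through Lemma~\ref{lem:powers} and the positivity in Lemma~\ref{lem:flat}. For a complex set that is not self-conjugate, a free subspace may be isotropic, and the definition of the base must take the edge pairing into account. Whether every such set has an integer base remains open here.

\appendix
\section{Three concrete examples}\label{app:examples}

\paragraph{Edge colorings.}
Let $f$ be the indicator of three distinct colors among $d\ge3$. The kernel of $A_{e_i}^2$ is spanned by $e_i$, so $\E$ contains the diagonal matrices. For $i\ne j$, the entry $(j,i)$ of $A_{e_i}A_{e_j}$ is $d-2\ne0$. Hence $\E$ is the full matrix algebra, and $c=d$. The table from the introduction has the right size.

\paragraph{A hidden bit.}
Let the colors be the pairs $(a,b)\in\{0,1\}^2$. Let $\F$ consist of the ternary equality and the binary signature $M((a,b),(a',b'))=1+aa'$. The diagonal matrices and $M$ have no common proper nonzero invariant subspace. The kernel $M$ gives $c\ge2$. Every gadget with $k$ legs is a product of equalities, unary weights and one function of the first bits. These products lie in finitely many varieties of dimension at most $2^k+4k$, so $c=2$.

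\paragraph{Two strands.}
Identify $V$ with the $m\times m$ matrices, where $m\ge2$, and let $f(x,y,z)=\tr(xyz)$. A gadget with $k$ legs is a product of matrices along a perfect matching of the $2k$ row and column indices. The dimension of this family is linear in $k$, so $c=1$. A concise tensor of this form with four legs has rank $1$ or $m^4$ across some partition of its legs. It is therefore never an equality tensor. Thus $V$ has no definable basis, and the strand case of Theorem~\ref{thm:wire} does occur.
\end{document}
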